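\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Free group algebras in skew fields with an algebraic centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a skew field finitely generated over an uncountable center $Z$. Suppose that the centralizer of some finite set of commuting elements is algebraic over its own center. We prove that $D$ is algebraic over $Z$ or contains a noncommutative free group algebra. In particular, the conjecture of Makar-Limanov holds for $D$ as soon as one element has a centralizer that is finite dimensional over its center. Neither the characteristic nor the transcendence degree of the subfields of $D$ is restricted.
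\end{abstract}

\maketitle

\section*{Introduction}

The following conjecture is due to Makar-Limanov \cite{ML2}.
\begin{enumerate}[(A)]
\item A skew field that is finitely generated and infinite dimensional over its center $Z$ contains a noncommutative free $Z$-algebra.
\end{enumerate}
S\'anchez \cite{Sa} considered the stronger statement
\begin{enumerate}[(GA)]
\item Such a skew field contains the group $Z$-algebra of a noncyclic free group.
\end{enumerate}
He proved it for the Malcev-Neumann skew fields of fractions of noncommutative ordered groups. The two statements are equivalent when $Z$ is uncountable \cite{GS}. For countable centers both are false, since the recent counterexample to the Kurosh problem \cite{OAI} is algebraic over its center. We therefore take $Z$ to be uncountable.

The closest earlier work is that of Bell and Rogalski \cite{BR}. They showed, with an additional hypothesis in positive characteristic, that a skew field with uncountable center and no free subalgebra is algebraic on at least one side over the centralizer of each element. They deduced (A) for quotient rings of finitely generated domains of Gelfand-Kirillov dimension less than three over uncountable algebraically closed fields. They left open how to pass from algebraicity over noncentral subrings to algebraicity over the center. When the degrees over a subfield are bounded, this passage is made in \cite{BDS}.

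We make it without any bound on the degrees, provided that one centralizer is well behaved. Our main result is Theorem~\ref{theo:main}: if $D$ has no free subalgebra and the centralizer of some finite commuting set is algebraic over its own center, then $D$ is algebraic over $Z$. Thus (GA) holds whenever one such centralizer is finite dimensional over its center, and in particular for all skew fields with uncountable center and the minimal condition on centralizers (Corollary~\ref{coro:PI}). These skew fields may have subfields of infinite transcendence degree.

We do not settle (GA) for all uncountable centers. Two cases remain: the Kurosh problem over an uncountable center, and skew fields in which no centralizer of a finite commuting set is algebraic over its center.

\medskip

The idea of the proof is as follows. If $D$ has no free subalgebra, the center $L$ of the given centralizer acts locally finitely on $D$. Its weights are the vertices of a connected, locally finite graph on which a group of field automorphisms acts transitively. For $x\in L$, a pencil $x+\varepsilon v$ has a spectral curve, which meets $\varepsilon=0$ in values of weights at $x$. The density theorem gives an irreducible component that passes through one vertex and all its neighbors. Because $D((\varepsilon))$ has no nontrivial idempotents, the stabilizer of this component is transitive on the vertices through which it passes. Hence the component passes through every vertex, and the graph is finite.

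Section~\ref{sec:prel} fixes notation. Section~\ref{sec:tech} proves a two-sided version of the criterion of Bell and Rogalski, valid in every characteristic. Section~\ref{sec:main} contains the proof of the main result, and Section~\ref{sec:cons} its consequences.

\section{Preliminaries}\label{sec:prel}

\subsection{Free subalgebras}

Free algebras and free groups are always of rank at least two. A skew field is \emph{finitely generated} over a central subfield if it is generated as a skew field by that subfield and finitely many elements. We write $C(X)$ for the centralizer of a subset $X$. An element $y$ is \emph{left algebraic} over a skew subfield $E$ if its powers are left linearly dependent over $E$.

We use two known facts about a skew field $D$ with center $Z$.
\begin{enumerate}[(F1)]
\item Elements of $D$ that generate a free algebra over the prime field generate a free $Z$-algebra \cite[Lemma~1]{MM}.
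\item If $Z$ is uncountable and $D$ contains a free $Z$-algebra, then $D$ contains a free group $Z$-algebra \cite{GS}.
\end{enumerate}
The density theorem, the Skolem-Noether theorem and the double centralizer theorem are used in their usual forms.

\subsection{Central variables}

Let $k$ be an infinite central subfield of $D$, and let $s=(s_1,\dots,s_n)$ be central variables. The Ore skew field of fractions of $D[s]$ is denoted by $D(s)$. For $a\in k^n$, embed $D(s)$ and $D[[s-a]]$ in the iterated Laurent series ring in the $s_i-a_i$. The elements of $D(s)\cap D[[s-a]]$ are called \emph{regular at $a$}. They form a ring on which evaluation at $a$ is a homomorphism. This ring contains the inverse of every polynomial that does not vanish at $a$.

\begin{lem}\label{lem:spec}
\begin{enumerate}[\rm(1)]
\item Let $0\neq f\in D(s)$. There is a nonempty Zariski open set $U\subseteq k^n$ such that $f(a)\ne0$ for every $a\in U$ at which $f$ is regular.
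\item A square matrix over $D[s]$ that is invertible at one point of $k^n$ is invertible on a nonempty Zariski open set.
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero element of $D[s]$ is nonzero on a nonempty open set, as we see by expanding its coefficients in a $k$-basis of $D$. For (1), write $fb=b'$ with $b,b'\in D[s]$ nonzero. In (2), the matrix $B$ is invertible over some $D[[s-a]]$. Its columns are then independent over $D[s]$, so it is invertible over $D(s)$. Thus $BB'=bI$ for a matrix $B'$ over $D[s]$ and a nonzero $b\in D[s]$.
\end{proof}

Recall that if $k$ is uncountable, then $k^n$ is not a countable union of proper Zariski closed subsets.

\subsection{Algebraic skew fields}

The next lemma is due to Amitsur \cite{Am}.

\begin{lem}\label{lem:amitsur}
If a skew field $C$ is algebraic over an uncountable central subfield $L$, then so is $M_n(C)$.
\end{lem}

\begin{proof}
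The entries of $A\in M_n(C)$ generate an $L$-algebra $C_1$, which is a skew field of countable dimension. For all but at most $n$ values $\lambda\in L$, the matrix $A-\lambda$ is invertible over $C_1$. The uncountably many inverses are linearly dependent over $L$. Clearing denominators in a dependence relation gives a nonzero polynomial that annihilates $A$.
\end{proof}

\section{Technical results}\label{sec:tech}

In this section $D$ is a skew field and $k$ is an uncountable central subfield.

For $k$-subalgebras $R,S$ of $D$, let $\rho(R,S)$ be the rank of the matrix with rows indexed by $s\in S$, columns indexed by $r\in R$, and entries $rs$. This is the supremum of the sizes of its invertible submatrices. It equals both the left row rank and the right column rank. The following lemma is in the spirit of the noncommutative Vandermonde and Wronskian criteria of Lam and Leroy \cite{LL}.

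\begin{lem}\label{lem:rank}
The left dimension of $C(R)S$ over $C(R)$ and the right dimension of $RC(S)$ over $C(S)$ are both equal to $\rho(R,S)$, where all infinite dimensions are identified.
\end{lem}

\begin{proof}
Suppose that $\sum b_irs_i=0$ for all $r\in R$, where the $b_i\in D$ are not all zero. Choose such a relation among the $s_i$ with the fewest nonzero coefficients, one of which is $1$. For $r'\in R$, the elements $r'b_i-b_ir'$ are the coefficients of a shorter relation. Hence $b_i\in C(R)$, and $r=1$ gives $\sum b_is_i=0$.

Conversely, a left $C(R)$-relation among the $s_i$ is a relation among the corresponding rows. This proves the first equality, and the second is symmetric.
\end{proof}

Put $\rho(x,y)=\rho(k[x],k[y])$. It is the rank of $(x^jy^i)_{i,j\geq0}$, and it is finite exactly when $y$ is left algebraic over $C(x)$.

\begin{lem}\label{lem:sylv}
Let $x,y\in D$ and $0\neq\beta\in k$, and let $s$ be a central variable. The map $e\mapsto \beta se+xe-ey$ is injective on $D(s)$. If $\rho(x,y)=\infty$, its image does not contain $1$.
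\end{lem}

\begin{proof}
Put $\Delta(e)=xe-ey$ and work in $D((s^{-1}))$. Comparison of leading terms shows that $\beta s+\Delta$ is injective. The preimage of $1$ is
$$e=\sum_{n\ge0}(-1)^n\Delta^n(1)(\beta s)^{-n-1}.$$
Suppose that $e\in D(s)$. Then $be\in D[s]$ for some nonzero $b\in D[s]$. The coefficients of the negative powers of $s$ give $b_0,\dots,b_r\in D$, not all zero, such that
$$\sum_j b_j\Delta^{n+j}(1)=0\qquad\text{for all } n\geq0.$$
Choose such a relation with the fewest nonzero coefficients, one of which is $1$. Since $\Delta(bd)=(xb-bx)d+b\Delta(d)$, applying $\Delta$ shows that every $b_j$ commutes with $x$. Now $\Delta^j(1)$ is a left polynomial in $y$ over $k[x]$, with leading term $(-y)^j$. The case $n=0$ therefore shows that $y$ is left algebraic over $C(x)$.
\end{proof}

The use of words in resolvents goes back to \cite{ML1}.

\begin{lem}\label{lem:words}
Let $K$ be a skew field and $a_1,a_2,a_3\in K$. Suppose that
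\begin{enumerate}[\rm(1)]
\item $a_ie\neq ea_j$ whenever $i\ne j$ and $0\ne e\in K$;
\item $a_ie-ea_j\neq1$ for all $e\in K$ whenever exactly one of $i,j$ equals $1$.
\end{enumerate}
Put $u_i=(t-a_i)^{-1}\in K(t)$. Then $u_1u_2$ and $u_1u_3$ generate a free algebra over the prime field.
\end{lem}

\begin{proof}
Consider the nonempty words $I=i_1\cdots i_n$ in which exactly one of any two consecutive letters is $1$. Put
$$f_I=u_{i_1}\cdots u_{i_n}\in t^{-1}K[[t^{-1}]].$$
It suffices to prove that the $f_I$ are left $K$-independent.

Let $T$ be the left $K$-linear map that multiplies a series by $t$ and deletes the constant term. Then $Tf_i=a_if_i$, and $Tf_{iJ}=a_if_{iJ}+f_J$ for nonempty $J$.

Suppose that $\sum d_If_I=0$ is a nontrivial relation. Choose it with the greatest length $n$ of its words minimal, and then with the fewest words of length $n$. We may assume that $d_{iJ}=1$ for a word $iJ$ of length $n$. Apply $T-a_i$. Writing $I=i_1I'$, we obtain
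$$\sum_I(d_Ia_{i_1}-a_id_I)f_I+\sum_{|I|\geq2}d_If_{I'}=0.$$
The word $iJ$ no longer occurs, so this relation is trivial. By (1), all words of length $n$ in the original relation begin with $i$. If $n=1$, that relation reads $f_i=0$, which is false. If $n\ge 2$ and $J$ begins with $j$, the coefficient of $f_J$ gives $a_id_J-d_Ja_j=1$. This contradicts (2).
\end{proof}

The following proposition strengthens the criterion of \cite{BR}. Its proof uses their method of adjoining central variables and then specializing.

\begin{prop}\label{prop:LA}
Suppose that $D$ contains no free algebra over its center. Let $R$ be a finitely generated commutative $k$-subalgebra of $D$. Then every element of $D$ is left and right algebraic over $C(R)$.
\end{prop}

\begin{proof}
We first show that $\rho(x,y)<\infty$ for all $x,y\in D$. Suppose that $\rho(x,y)=\infty$, and put
$$x_\lambda=x+\lambda(y-x),\qquad y_\lambda=y+\lambda(x-y).$$
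Then $\rho(x_\lambda,y_\lambda)=\infty$ for $\lambda=0$, and $\rho(y_\lambda,x_\lambda)=\infty$ for $\lambda=1$. By Lemma~\ref{lem:spec}(2), both ranks are infinite for all but countably many $\lambda\in k$. We may thus assume that $\rho(x,y)=\rho(y,x)=\infty$. In particular, $x,y\notin k$.

Choose $\gamma\in k\setminus\{0,1\}$. By Lemma~\ref{lem:sylv}, the elements $x$, $y+s$ and $y+\gamma s$ of $D(s)$ satisfy the hypotheses of Lemma~\ref{lem:words}. Hence
$$p=(t-x)^{-1}(t-s-y)^{-1},\qquad q=(t-x)^{-1}(t-\gamma s-y)^{-1}$$
generate a free algebra over the prime field. They are regular at every point of $k^2$. There are only countably many polynomials over the prime field, so Lemma~\ref{lem:spec}(1) gives a point at which no nonzero polynomial in $p,q$ vanishes. This contradicts (F1).

Now fix $y\in D$. For $x\in R$ and $0\ne d\in D$ we have $x^jd=d(d^{-1}xd)^j$ and $\rho(d^{-1}xd,y)<\infty$. By Lemma~\ref{lem:rank}, left multiplication by $x$ is locally finite on the right $C(y)$-space $D$. The finitely many generators of $R$ commute, so $RC(y)$ is finite dimensional over $C(y)$. By Lemma~\ref{lem:rank} again, $y$ is left algebraic over $C(R)$. The same argument applies to the opposite skew field.
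\end{proof}

\section{Main result}\label{sec:main}

\begin{theo}\label{theo:main}
Let $D$ be a skew field finitely generated over its center $Z$, and suppose that $Z$ is uncountable. Let $x_1,\dots,x_r\in D$ be pairwise commuting elements whose centralizer $C$ is algebraic over its own center. Then $D$ is algebraic over $Z$, or $D$ contains a free group $Z$-algebra.
\end{theo}

By (F2), we may assume throughout this section that $D$ contains no free $Z$-algebra. We apply Section~\ref{sec:tech} with $k=Z$. Let $L$ be the center of $C$. It contains $R=Z[x_1,\dots,x_r]$, and
$$C(R)=C(L)=C,\qquad C(C)=L.$$
Our aim is to show that $L$ is algebraic over $Z$.

\subsection{Finiteness over $L$}

For finitely generated subfields, part (2) of the next lemma is close to results of \cite[Section~3]{BR}.

\begin{lem}\label{lem:fin}
\begin{enumerate}[\rm(1)]
\item Every element of $D$ is left algebraic over $L$.
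\item For $d\in D$, the bimodule $LdL$ is finite dimensional over $L$ on both sides.
\item Let $y=v_0+s_1v_1+\dots+s_lv_l\in D[s]$. The powers of $y$ in $L(s)\otimes_LD$ are dependent over $L(s)$. The monic polynomial $P(s,t)=\sum P_j(s)t^j$ of least degree with $\sum P_jy^j=0$ lies in $L[s,t]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition~\ref{prop:LA}, the left $C$-space spanned by the powers of an element $y$ is finite dimensional. Right multiplication by $y$ acts on it by a matrix over $C$. This matrix is algebraic over $L$ by Lemma~\ref{lem:amitsur}.

(2) Let $d\neq0$. Since $dy^j=(dyd^{-1})^jd$, part (1) shows that right multiplication by any $y$ is locally finite on the left $L$-space $D$. Thus $LdR$ has finite left dimension.

The algebras $dRd^{-1}$ and $dLd^{-1}$ have the same centralizer. By Lemma~\ref{lem:rank},
$$\rho(C,dRd^{-1})=\rho(C,dLd^{-1}),$$
and these numbers are the left $L$-dimensions of $LdR$ and $LdL$. The statement on the right follows by symmetry.

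(3) Expand the powers of $y$ in a left $L$-basis of $D$. For each $n$, the set of $a\in Z^l$ for which $1,y(a),\dots,y(a)^n$ are left dependent over $L$ is defined by the vanishing of minors. It is therefore Zariski closed. By (1) these sets cover $Z^l$, so one of them is all of $Z^l$. The corresponding minors vanish identically, which proves the dependence over $L(s)$.

It follows that all powers of $y$ lie in $L[s]\otimes_LU$ for a finite dimensional left $L$-subspace $U$ of $D$. This is a noetherian $L[s]$-module, so $y$ satisfies a monic left polynomial over $L[s]$. That polynomial is a multiple of $P$, and Gauss's lemma gives $P\in L[s,t]$.
\end{proof}

We call $P$ the \emph{minimal polynomial} of $y$.

Fix a finite dimensional $L$-subbimodule $W_0$ of $D$ containing $1$ and a finite set of generators of $D$. Every $W_0^n$ is finite dimensional. The ring $\bigcup W_0^n$ is closed under inverses by Lemma~\ref{lem:fin}(1). Hence
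\begin{equation}\label{eq:union}
D=\bigcup_{n}W_0^n .
\end{equation}

\subsection{Weights}

Let $\Omega$ be an algebraic closure of $L$, and put $V=\Omega\otimes_LD$. This is a cyclic right module over $\Omega\otimes_ZD$. Left multiplication by $C$ on the second factor commutes with the module structure.

By Lemma~\ref{lem:fin}(2), the right action of $L$ on $V$ is locally finite. So $V$ is the direct sum of generalized eigenspaces $V_\sigma$, indexed by $Z$-embeddings $\sigma\colon L\to\Omega$. The $\sigma$ with $V_\sigma\neq0$ are the \emph{weights} of $V$, and we denote their set by $\Sigma$. It contains the inclusion $\id$. Weights of submodules and quotients are defined in the same way. For each of its weights $\sigma$, such a module contains an eigenvector $m\ne0$ with $m\ell=\sigma(\ell)m$ for all $\ell\in L$.

For a finite dimensional subbimodule $W$ of $D$, let $\supp W$ be the finite set of weights of $\Omega\otimes_LW$. By \eqref{eq:union}, $\Sigma$ is countable. The left and right actions of $L$ on $W$ generate a commutative algebra, which is finite dimensional over each of the two copies of $L$. This has two consequences.
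\begin{enumerate}[$-$]
\item The right action of $L$ on $L'\otimes_LW$ is triangular for some finite extension $L'$ of $L$.
\item For $\sigma\in\supp W$, the field $L\sigma(L)$ is finite over both $L$ and $\sigma(L)$. In particular, $\sigma$ extends to an automorphism of $\Omega$.
\end{enumerate}
Define
$$G=\{g\in\Aut(\Omega/Z)\mid g|_L\in\Sigma\},\qquad H=\Aut(\Omega/L)\subseteq G.$$

\begin{lem}\label{lem:weights}
\begin{enumerate}[\rm(1)]
\item Every nonzero submodule and every nonzero quotient of $V$ has $\Sigma$ as its set of weights.
\item $G$ is a group, and $g\Sigma=\Sigma$ for all $g\in G$.
\item There is $x\in L$ such that the values $\sigma(x)$, $\sigma\in\Sigma$, are distinct.
\item Let $W,W'$ be finite dimensional subbimodules of $D$. For each $\sigma\in\supp W$, choose any extension $g_\sigma\in G$. Then $\supp (WW')\subseteq\bigcup_\sigma g_\sigma\supp W'$.
\end{enumerate}
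\end{lem}

\begin{proof}
(1) We claim that the only nonzero submodule of $V$ stable under left multiplication by $C$ is $V$. In such a submodule choose a nonzero $m=\sum\omega_i\otimes d_i$ with as few terms as possible. The $\omega_i$ are independent over $L$, and we may assume that $d_1=1$. For $c\in C$, the element $cm-mc$ has fewer terms, so it is zero. Thus every $d_i$ belongs to $C(C)=L$, and $m$ generates $V$. This proves the claim.

If $N$ is a nonzero submodule, it follows that $V=\sum_{c\in C}cN$. Each $cN$ is an image of $N$, so $N$ has every weight. For $\tau\in\Sigma$, the space $V_\tau$ is stable under $C$, so it generates $V$. Hence it survives in every nonzero quotient.

(2) For $g\in\Aut(\Omega/Z)$, let $V^g=\Omega\otimes_{g,L}D$, where $L$ acts on $\Omega$ through $g$. The semilinear bijection $g\otimes1\colon V\to V^g$ shows that each nonzero quotient of $V^g$ has set of weights $g\Sigma$.

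If $g\in G$, an eigenvector of weight $g|_L$ defines a nonzero homomorphism $V^g\to V$. Its image has set of weights both $g\Sigma$ and $\Sigma$, so $g\Sigma=\Sigma$. Conversely, this equality implies $g\in G$, because $\id\in\Sigma$. Thus $G$ is the stabilizer of $\Sigma$.

(3) Suppose that $\tau\in\Sigma$ fixes $x_1,\dots,x_r$. Let $m=\sum\omega_i\otimes d_i$ be an eigenvector of weight $\tau$, with the $\omega_i$ independent over $L$. Then the $d_i$ commute with all the $x_j$. They lie in $C$, so they commute with $L$, and $\tau=\id$.

Since $G$ is transitive on $\Sigma$, any two distinct weights differ on some $x_j$. As $\Sigma$ is countable and $Z$ is not, a suitable $Z$-linear combination of the $x_j$ separates all the weights.

(4) The bimodule $WW'$ is a quotient of $W\otimes_LW'$. A triangular basis of $\Omega\otimes_LW$ gives a filtration of $\Omega\otimes_LW\otimes_LW'$ with factors $\Omega\otimes_{\sigma,L}W'$, where $\sigma\in\supp W$. The weights of such a factor are $g_\sigma\supp W'$.
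\end{proof}

From now on, $x$ is an element as in Lemma~\ref{lem:weights}(3).

\subsection{The symmetry of a spectral curve}

Let $\varepsilon$ be a central variable. The group $G$ acts on $\Omega[\varepsilon,t]$ through the coefficients. Factors of polynomials that are monic in $t$ are taken to be monic in $t$.

\begin{prop}\label{prop:sym}
Let $v\in D$, and let $P\in L[\varepsilon,t]$ be the minimal polynomial of $y=x+\varepsilon v$. Let $\chi$ be an irreducible factor of $P$ in $\Omega[\varepsilon,t]$. Then the stabilizer of $\chi$ in $G$ acts transitively on the roots of $\chi(0,t)$.
\end{prop}

\begin{proof}
Put $F=L((\varepsilon))$ and $K=\bigcup L'((\varepsilon))$, where $L'$ runs through the finite extensions of $L$ in $\Omega$. Then $K=\Omega\otimes_LF$ is a normal algebraic extension of $F$ with automorphism group $H$. For $g\in G$, the field $g(L')$ lies in a finite extension of $L$. So $G$ acts on $K$ through the coefficients.

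Let
$$\widetilde D=\bigcup_W W((\varepsilon))\subseteq D((\varepsilon)),$$
where $W$ runs through the finite dimensional subbimodules of $D$. This is a subring of $D((\varepsilon))$, hence a domain. It contains $y$, and as a left $F$-space it is $F\otimes_LD$.

Make $\widetilde D$ into an $F[t]$-module by letting $t$ act as right multiplication by $y$. A nonzero $d\in D$ is annihilated by the minimal polynomial of $dyd^{-1}$. Thus $\widetilde D$ is a torsion module. The annihilator of $1$ is generated by $P$.

Let $\mathcal O$ be a $G$-orbit of monic irreducible polynomials in $K[t]$. Let $\widetilde D_{\mathcal O}$ consist of the elements annihilated by a polynomial of $F[t]$ whose irreducible factors over $K$ all lie in $\mathcal O$. The factors over $K$ of an irreducible polynomial of $F[t]$ are conjugate under $H\subseteq G$. The primary decomposition therefore gives
\begin{equation}\label{eq:primary}
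\widetilde D=\bigoplus_{\mathcal O}\widetilde D_{\mathcal O}.
\end{equation}

We claim that each $\widetilde D_{\mathcal O}$ is a left ideal. Let $N\subseteq\widetilde D_{\mathcal O}$ be a finite dimensional $F[t]$-submodule, and let $\psi$ be the characteristic polynomial of $t$ on $N$. For $W$ as above, $W((\varepsilon))N$ is a quotient of the $F[t]$-module $W((\varepsilon))\otimes_FN$.

Choose a basis of $L'\otimes_LW$ in which the right action of $L$ is triangular, with diagonal entries $\sigma_1,\dots,\sigma_n$. In the same basis, the right action of $F$ on $K\otimes_FW((\varepsilon))$ is triangular. Its diagonal entries are the coefficientwise extensions of the $\sigma_i$. Consequently the characteristic polynomial of $t$ on $W((\varepsilon))\otimes_FN$ is $\prod_i\sigma_i(\psi)$. Each $\sigma_i$ extends to an element of $G$, so all irreducible factors of this product lie in $\mathcal O$. The claim follows.

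A domain is not the direct sum of two nonzero left ideals, since it has no nontrivial idempotents. So \eqref{eq:primary} has only one nonzero summand. In particular, all irreducible factors of $P$ over $K$ are conjugate under $G$.

Let $\pi$ be one of these factors. Its coefficients are integral over $L[[\varepsilon]]$, so they lie in some $L'[[\varepsilon]]$. By Hensel's lemma, applied after enlarging $L'$, the polynomial $\pi(0,t)$ has only one distinct root.

Now let $\lambda,\lambda'$ be roots of $\chi(0,t)$. Choose irreducible factors $\pi,\pi'$ of $\chi$ over $K$ that have these roots at $\varepsilon=0$. Choose $g\in G$ with $g\pi=\pi'$. Then $g\lambda=\lambda'$. Moreover, $g\chi$ and $\chi$ are monic irreducible polynomials over $\Omega(\varepsilon)$ with a common factor over $\Omega((\varepsilon))$. Hence $g\chi=\chi$.
\end{proof}

\subsection{A curve through prescribed weights}

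\begin{prop}\label{prop:curve}
Let $S$ be a finite subset of $\Sigma$ containing $\id$. There are $v\in D$ and an irreducible factor $\chi\in\Omega[\varepsilon,t]$ of the minimal polynomial of $x+\varepsilon v$ such that $\chi(0,\sigma(x))=0$ for all $\sigma\in S$.
\end{prop}

\begin{proof}
Write $S=\{\sigma_1,\dots,\sigma_n\}$ with $\sigma_1=\id$, and put
$$f(t)=\prod_i(t-\sigma_i(x)).$$
We first solve the problem over $\Omega$, and then move the solution into $D$.

Let $M$ be a simple quotient of the cyclic module $V$, and let $m_1\in M$ be the image of $1\otimes1$. By Lemma~\ref{lem:weights}(1), there are eigenvectors $m_i\in M$ of weight $\sigma_i$ for $2\le i\le n$. Endomorphisms of $M$ preserve weights, so $m_1,\dots,m_n$ are independent over the endomorphism skew field of $M$. The density theorem gives
$$w=\sum_{j=1}^l\omega_j\otimes v_j\in\Omega\otimes_ZD$$
with $m_iw=m_{i+1}$ for all $i$ modulo $n$.

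On the span of the $m_i$, the operator $x+\varepsilon w$ has characteristic polynomial $f(t)-\varepsilon^n$. The roots of $f$ are simple, so this polynomial is irreducible by Eisenstein's criterion in the variable $\varepsilon$. It therefore generates the annihilator of $m_1$ in $\Omega(\varepsilon)[t]$.

Let $P(s,t)$ be the minimal polynomial of $x+\sum s_jv_j$. For $a\in\Omega^l$, put
$$P_a(\varepsilon,t)=P(\varepsilon a,t).$$
Apply the identity defining $P$ to $m_1$, and substitute $s=\varepsilon\omega$, where $\omega=(\omega_1,\dots,\omega_l)$. We find that $f-\varepsilon^n$ divides $P_\omega$.

Let $B$ be the set of $a\in\Omega^l$ for which $P_a$ has a factorization $\chi_1\cdots\chi_m$ in $\Omega[\varepsilon,t]$ such that $f$ divides no $\chi_i(0,t)$. Then $\omega\notin B$, since the irreducible polynomial $f-\varepsilon^n$ divides one of the factors in any factorization of $P_\omega$.

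We show that $B$ is Zariski closed. The polynomial $P_a(0,t)=P(0,t)$ does not depend on $a$. It has finitely many factorizations $h_1\cdots h_m$ into nonconstant monic polynomials not divisible by $f$. Let $\mathbb P$ be the projective space of nonzero polynomials in $\varepsilon,t$ of total degree at most that of $P$. For each such factorization, the conditions
$$\chi_1\cdots\chi_m\ \text{is proportional to}\ P_a,\qquad \chi_i(0,t)\in\Omega h_i\quad(1\le i\le m)$$
define a closed subset of $\Omega^l\times\mathbb P^m$. They force $\chi_i(0,t)\ne0$, because $P(0,t)\ne0$. The projection of this subset to $\Omega^l$ is closed, and $B$ is the union of these finitely many projections.

The independence of the powers of $x+\sum s_jv_j$ below the degree of $P$ in $t$ is witnessed by a nonzero minor $\mu(s)\in L[s]$. Since $Z^l$ is Zariski dense in $\Omega^l$, we can choose $a\in Z^l\setminus B$ with $\mu(a)\neq0$. Put $v=\sum a_jv_j\in D$. Then $\mu(\varepsilon a)\ne0$, so $P_a$ is the minimal polynomial of $x+\varepsilon v$. As $a\notin B$, it has an irreducible factor $\chi$ such that $f$ divides $\chi(0,t)$.
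\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Apply Proposition~\ref{prop:curve} to $S=\supp W_0$, and let $Q$ be the stabilizer in $G$ of the resulting polynomial $\chi$. Put
$$O=\{g|_L\mid g\in Q\}\subseteq\Sigma.$$
For $g\in Q$, the element $g(x)$ is a root of $\chi(0,t)$. Since $x$ separates the weights, $O$ is finite.

For $\sigma\in S$, Proposition~\ref{prop:sym} gives $g\in Q$ with $g(x)=\sigma(x)$, and hence with $g|_L=\sigma$. Thus $S\subseteq O$, and so $gS\subseteq O$ for every $g\in Q$.

Suppose that $\supp W_0^n\subseteq O$. We may then choose the extensions in Lemma~\ref{lem:weights}(4) inside $Q$, which gives $\supp W_0^{n+1}\subseteq O$. By induction and \eqref{eq:union}, $\Sigma=O$. In particular, $\Sigma$ is finite.

Let $z\in L$. It is a root of $\prod_{\sigma\in\Sigma}(t-\sigma(z))$, and each coefficient $c$ of this polynomial is fixed by $G$. Since $H\subseteq G$, some power $\ell=c^q$ lies in $L$, where $q$ is $1$ or a power of the characteristic. Every weight fixes $\ell$. Therefore the derivation $\delta(d)=\ell d-d\ell$ is locally nilpotent on $D$.

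In characteristic $p>0$, the map $\delta^{p^n}$ is the inner derivation determined by $\ell^{p^n}$. For large $n$ it annihilates the generators of $D$, so $\ell^{p^n}\in Z$.

In characteristic zero, suppose that $\delta\ne0$. There is $d\in D$ with $\delta(d)\neq0$ and $\delta^2(d)=0$. Then $y=d\,\delta(d)^{-1}$ satisfies $\delta(y)=1$. By Lemma~\ref{lem:fin}(1), there is a relation $y^n+\sum_{j<n}\ell_jy^j=0$ with $\ell_j\in L$. Applying $\delta^n$ gives $n!=0$, a contradiction. So $\ell\in Z$.

In both cases $c$ is algebraic over $Z$, and hence so is $z$. Thus $L$ is algebraic over $Z$. By Lemma~\ref{lem:fin}(1), every $y\in D$ is left algebraic over a finite extension of $Z$ inside $L$. Its powers then span a finite dimensional $Z$-space, so $D$ is algebraic over $Z$. \qed

\subsection{Remarks}

The hypothesis on $C$ enters in Lemma~\ref{lem:fin}, where it yields a commutative field $L$ over which the pencils have spectral curves. The finiteness of the set $\{x_1,\dots,x_r\}$ is also essential to the argument, because a single element $x$ has to separate the weights. We do not know whether the hypothesis can be omitted.

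If $K$ has uncountable center, the theorem of \cite{Sa} for the skew field $K(\Gamma)$ of a noncommutative ordered group $\Gamma$ follows from Proposition~\ref{prop:LA} and (F2) alone. Indeed, let $x,y\in\Gamma$ not commute. A series that commutes with $x$ has a well-ordered support invariant under conjugation by $x$, so this support lies in $C_\Gamma(x)$. The powers of $y$ lie in distinct cosets of $C_\Gamma(x)$. Hence $y$ is not left algebraic over the centralizer of $x$ in $K(\Gamma)$.

\section{Some consequences}\label{sec:cons}

The first consequence has no exceptional case.

\begin{coro}\label{coro:PI}
Let $D$ be finitely generated and infinite dimensional over an uncountable center $Z$. Then $D$ contains a free group $Z$-algebra in each of the following cases.
\begin{enumerate}[\rm(1)]
\item The centralizer of some element, or of some finite commuting set, is finite dimensional over its own center.
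\item $D$ satisfies the minimal condition on centralizers.
\item Some maximal subfield of $D$ is finitely generated over $Z$.
\end{enumerate}
\end{coro}

\begin{proof}
In case (1), Theorem~\ref{theo:main} allows us to assume that $D$ is algebraic over $Z$. The given elements then generate a finite extension $L$ of $Z$. By the double centralizer theorem, their centralizer $C$ has center $L$, and $D$ has dimension $[L:Z]$ over $C$. So $D$ is finite dimensional over $Z$, a contradiction.

In case (2), choose a finite commuting set whose centralizer $C$ is minimal. Adjoining an element of $C$ to the set does not change the centralizer, so $C$ is commutative. In case (3), the centralizer of the generators is the maximal subfield itself. Thus both cases reduce to (1).
\end{proof}

For some centers, the algebraic alternative in Theorem~\ref{theo:main} cannot occur.

\begin{coro}\label{coro:tsen}
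Let $D$ be a noncommutative skew field satisfying the hypotheses of Theorem~\ref{theo:main}. Suppose that every finite extension of $Z$ has trivial Brauer group, as happens for $Z=\mathbb C$ and $Z=\mathbb C(t)$. Then $D$ contains a free group $Z$-algebra.
\end{coro}

\begin{proof}
Otherwise $D$ is algebraic over $Z$. For a finite extension $Z'$ of $Z$, write $D\otimes_ZZ'=M_{m(Z')}(D')$ with $D'$ a skew field. Then $m(Z')$ divides $[Z':Z]$, and $D'$ is algebraic over $Z$ by Lemma~\ref{lem:amitsur}.

Let $Z''/Z'$ be cyclic of prime degree. We claim that $m(Z'')=m(Z')$. If not, a simple $D'\otimes_{Z'}Z''$-module has dimension one over $D'$, so $Z''$ embeds in $D'$. By the Skolem-Noether theorem, some $w\in D'$ induces a generator of the Galois group. Since $w$ is algebraic, $Z''[w]$ is a noncommutative skew field of finite dimension over $Z$. This contradicts the hypothesis on Brauer groups and proves the claim.

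By the Noether-Jacobson theorem, there is $z\in D\setminus Z$ separable over $Z$. Let $N$ be the Galois closure of $Z(z)$. For a prime $p$, let $N_p$ be the fixed field of a Sylow $p$-subgroup of its Galois group. The claim gives $m(N)=m(N_p)$, which is prime to $p$. This holds for all $p$, so $D\otimes_ZN$ is a skew field. But its subring $Z(z)\otimes_ZN$ has zero divisors.
\end{proof}

The next statement describes what is left of (GA) for uncountable centers.

\begin{coro}\label{coro:left}
Let $D$ be a counterexample to {\rm (GA)} with uncountable center $Z$. Then exactly one of the following holds.
\begin{enumerate}[\rm(1)]
\item $D$ is a counterexample to the Kurosh problem.
\item The centralizer of every finite commuting set contains an element transcendental over the center of that centralizer.
\end{enumerate}
In case {\rm(2)}, every subfield finitely generated over $Z$ is contained in a subfield of infinite transcendence degree over $Z$.
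\end{coro}

\begin{proof}
The alternative restates Theorem~\ref{theo:main}. In case (2), adjoin to the commuting set an element as in the statement, and repeat.
\end{proof}

Finally, we raise the bound on the dimension in the result of \cite{BR} quoted in the introduction.

\begin{coro}
Let $k$ be an uncountable algebraically closed field, and let $A$ be a finitely generated $k$-algebra that is a domain with $\GKdim A<4$. Then $A$ satisfies a polynomial identity, or its Ore skew field of fractions $D$ contains a free group algebra over its center.
\end{coro}

\begin{proof}
Suppose that $A$ satisfies no polynomial identity. By \cite{SZ}, the center $Z$ of $D$ has transcendence degree at most $\GKdim A-2<2$ over $k$. By Tsen's theorem, its finite extensions have trivial Brauer group.

By \cite[Corollary~0.8]{Zh}, the subfields of $D$ containing $k$ have transcendence degree at most $\GKdim A$ over $k$. Choose a finite commuting set that generates a subfield of the largest possible transcendence degree. Its centralizer is algebraic over that subfield, and hence over its own center. Now apply Corollary~\ref{coro:tsen}.
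\end{proof}

\end{document}
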